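\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\FO}{\mathit{FO}}
\newcommand{\MSO}{\mathit{MSO}}
\newcommand{\until}{\mathsf{Until}}
\newcommand{\since}{\mathsf{Since}}
\newcommand{\TLk}{\mathit{TL}(\until,\since)}
\newcommand{\TLs}{\mathit{TL}(\until,\since,\until^s,\since^s)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\leJ}{\leq_{\cJ}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{First-Order Separability over Arbitrary Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
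By Stavi's theorem, a temporal logic with four modalities expresses exactly the
first-order properties of labeled linear orders. We ask when a formula of this
logic can tell two given properties apart. We prove that if two classes of
chains, of arbitrary cardinalities, are recognized by a compositional map with
$m$ values and are separated by some first-order sentence, then they are
separated by one of quantifier depth $O(m^4)$. It follows that first-order
separability of monadic second-order formulas is decidable over the countable
linear orders, over the rationals, over the ordinals below $\omega_2$ and, under
the Borel semantics, over the reals. The existence of interpolants for the logic
of Until and Since over the reals is decidable as well. Decidability of
separability was previously known for finite words, $\omega$-words and countable
ordinals, and the known depth bound for finite words was exponential.
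\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Temporal logics describe the behavior of a system along a linearly ordered flow
of time. Their expressive power is usually measured against two classical
formalisms: the first-order monadic logic of order ($\FO$), and its extension by
quantifiers over sets of time points ($\MSO$).

The comparison with $\FO$ is well understood. Kamp \cite{Kam68} proved that the
modalities Until and Since capture $\FO$ when time is Dedekind complete. Stavi
found two further modalities, which speak about gaps, and with them the
restriction on time disappears: $\TLs$ captures $\FO$ over every linear order
\cite{GHR94}. A short proof was given by Rabinovich \cite{Rab18}.

The logic $\MSO$ is strictly stronger. It can count modulo two, and it can hide
the internal propositions of a specification. So one would like to know which
$\MSO$ properties can be written in temporal logic (the \emph{definability
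problem}). More generally, one would like to know which pairs of $\MSO$
properties can be told apart by a temporal formula. The latter question is the
\emph{separability problem}\footnote{It is unrelated to Gabbay's separation of a
formula into past, present and future parts.} over a class $\cC$ of flows:
\begin{quote}
Given $\MSO$ formulas $\varphi_1$ and $\varphi_2$, is there a temporal
(equivalently, first-order) formula $\psi$ such that $\varphi_1\to\psi$ and
$\psi\to\neg\varphi_2$ are valid over $\cC$?
\end{quote}
Definability is the case $\varphi_2=\neg\varphi_1$. The existence of a Craig
interpolant for two temporal formulas is another special case.

Over finite words separability is decidable by a theorem of Henckell
\cite{Hen88,Alm99}. Place and Zeitoun \cite{PZ16} extended this to
$\omega$-words, and Colcombet, van Gool and Morvan \cite{CGM22} to the countable
ordinals. All these flows are well-ordered. To our knowledge, the problem was
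open for the rationals, for the countable scattered orders and for the class of
all countable orders, and even definability was open for uncountable flows.

Our aim is to treat separability in the generality of Stavi's theorem. We
consider properties recognized by a map with finitely many values that respects
ordered sums. Every $\MSO$ property is of this kind. The main theorem says that
if the map has $m$ values, then quantifier depth $O(m^4)$ suffices for every
separation which is possible at all. No assumption is made on the linear orders.
It follows that, for a wide family of classes $\cC$, separability is decidable
over $\cC$ exactly when the monadic theory of $\cC$ is decidable.

The proof begins with a depth $K$ which suffices for a trivial reason and about
whose size we know nothing. We then shrink an arbitrary chain to one point by
repeatedly contracting definable intervals. The types of depth $K$ tell us which
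intervals to contract, but they affect only the Boolean structure of the
defining formulas. Neither the quantifier depth of these formulas nor the number
of contractions depends on $K$.

Sect.~\ref{sect:prel} fixes the terminology and states the main theorems.
Sect.~\ref{sect:smooth} introduces smooth chains, our main tool. The depth bound
is proved in Sect.~\ref{sect:main}, apart from one proposition, to which
Sect.~\ref{sect:step} is devoted. Sect.~\ref{sect:dec} derives the decidability
results, and Sect.~\ref{sect:related} discusses earlier work.

\section{Preliminaries}\label{sect:prel}

This section collects the facts about chains, logics and finite semigroups that
we need, and states our results. We work in ZFC.

\subsection{Chains}

Let $A$ be a finite alphabet. An \emph{$A$-chain} is a non-empty linear order,
called its \emph{flow}, in which every point carries a label from $A$. An
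\emph{interval} is a non-empty convex subset of a chain, and is itself regarded
as a chain. We write $u_{<x}$ and $u_{>x}$ for the possibly empty parts of $u$
before and after a point $x$. Points $x<y$ are \emph{adjacent} if nothing lies
between them.

A chain is \emph{discrete} if every point other than the last has an immediate
successor and every point other than the first has an immediate predecessor. It
is \emph{homogeneous} if it has no first and no last point, and every label
which occurs in it occurs strictly between any two of its points.

For a non-empty linear order $T$, the \emph{sum} $\sum_{i\in T}u_i$ is obtained
by replacing each $i\in T$ by the chain $u_i$. Finite sums are written as
concatenations, and a letter is identified with a one-point chain.

\subsection{Monadic and temporal logics}

The formulas of $\FO$ over $A$ use $<$, $=$ and a unary predicate for each
letter. $\MSO$ also has quantifiers over sets of points. Temporal formulas with
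atoms from a finite set $\Sigma$ are evaluated at the points of
$2^\Sigma$-chains. We refer to \cite{Rab18} for the definitions of the strict
modalities $\until$ and $\since$ and of Stavi's modalities $\until^s$ and
$\since^s$. We use them only through the following theorem.

\begin{thm}[Kamp, Stavi; see \cite{Kam68,GHR94,Rab18}]\label{thm:stavi}
Over all chains, there are effective translations in both directions between
$\TLs$ and the $\FO$ formulas with one free variable. Over Dedekind complete
chains the same holds for $\TLk$.
\end{thm}

We write $u\equiv_k v$ if $u$ and $v$ satisfy the same $\FO$ sentences of
quantifier depth at most $k$. The classes of $\equiv_k$ are the
\emph{$k$-types}. There are finitely many of them, and each is defined by a
sentence of depth at most $k$. The next lemma lists standard facts; see
\cite{Ros82,She75}.

\begin{lem}\label{lem:ef}\leavevmode
\begin{enumerate}
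\item Suppose that for every $x\in u$ there is $y\in v$ with the same label such
that $u_{<x}\equiv_k v_{<y}$ and $u_{>x}\equiv_k v_{>y}$, and vice versa. (Two
empty parts count as equivalent.) Then $u\equiv_{k+1}v$.
\item The $k$-type of $\sum_{i\in T}u_i$ is determined by the $k$-type of the
chain with flow $T$ in which $i$ is labeled by the $k$-type of $u_i$.
\item Two discrete orders with at least $2^k$ points, finite or infinite, are
$\equiv_k$-equivalent if they agree on the existence of a first point and on the
existence of a last point.
\item Homogeneous chains with the same set of labels are $\equiv_k$-equivalent
for all $k$.
\item For $n\leq 2^m$, having exactly $n$ points is expressible in depth $O(m)$.
\end{enumerate}
\end{lem}

\subsection{Finite semigroups}

Let $S$ be a finite semigroup, and let $S^1$ be $S$ with an identity adjoined.
We write $a\leJ b$, and say that $a$ is \emph{below} $b$, if $a\in S^1bS^1$. The
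equivalence classes of this preorder are the \emph{$\cJ$-classes}. An
\emph{ideal} is a possibly empty subset which is closed downwards under $\leJ$.
A $\cJ$-class is \emph{regular} if it contains an idempotent.

We use three classical facts about a $\cJ$-class $D$; see
\cite[Appendix A]{RS09}. If $a,as\in D$ then $a\in asS^1$, and symmetrically. If
$a,b,ab\in D$ then $D$ is regular. If $D$ is regular and $a\in D$, then $aa'a=a$
for some $a'\in D$.

\begin{lem}\label{lem:green}
Let $D$ be a $\cJ$-class.
\begin{enumerate}
\item If $a$, $sa$ and $at$ are in $D$, then so is $sat$.
\item If $D$ is regular and $a,b\in D$, then $a\,p\,b\,q\,a=a$ for some
$p,q\in D$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $a=s'sa$ and $a=att'$. Then $a=s'(sat)t'$.

(2) Write $a=sbt$ and $a=aa'a$ with $a'\in D$. Put $p:=a's$ and $q:=ta'$. Then
$apbqa=aa'aa'a=a$. Both $p$ and $q$ lie above $a$ and below $a'$, so they are in
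$D$.
\end{proof}

The subsets of a semigroup $M$ form a semigroup $\mathcal P(M)$ under the
product $XY=\{xy\mid x\in X,\ y\in Y\}$.

\begin{lem}\label{lem:height}
If $|M|=m$ and $S$ is a subsemigroup of $\mathcal P(M)$, then every strictly
decreasing sequence of regular $\cJ$-classes of $S$ has length $O(m^2)$.
\end{lem}
\begin{proof}
If $e$ and $f=set$ are idempotents, then $g:=etfse$ is an idempotent in the
class of $f$, and $eg=ge=g$. Hence a sequence of length $n$ yields distinct
idempotents $e_1,\dots,e_n$ with $e_ie_j=e_je_i=e_j$ for $i<j$. Jecker
\cite[Theorem 2]{Jec21} proved that in the monoid of binary relations on $r$
points such a sequence of idempotents has length at most $(r^2+r+2)/2$. The map
$X\mapsto\{(s,sx)\mid s\in M^1,\ x\in X\}$ embeds $\mathcal P(M)$ in that monoid
for $r=m+1$.
\end{proof}

\subsection{The main theorems}

\begin{defi}[Compositional maps]
An isomorphism-invariant map $h$ from the class of all $A$-chains onto a finite
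set $M$ is \emph{compositional} if, for every non-empty linear order $T$,
\[
h(u_i)=h(v_i)\ \text{ for all } i\in T
\qquad\text{implies}\qquad
h\Big(\sum_{i\in T}u_i\Big)=h\Big(\sum_{i\in T}v_i\Big).
\]
It \emph{recognizes} the classes $h^{-1}(X)$ for $X\subseteq M$. A class of
linear orders is \emph{recognizable} if some compositional map over a one-letter
alphabet recognizes it.
\end{defi}

The rule $h(u)h(v):=h(uv)$ makes $M$ a semigroup. If $h$ and $g$ are
compositional, then so is $u\mapsto(h(u),g(u))$. For a $k$-type $\tau$ put
\[
H_k(\tau):=\{h(u)\mid u \text{ has $k$-type } \tau\}.
\]
A non-empty set $X\subseteq M$ is \emph{pointlike} if for every $k$ there is a
$k$-type $\tau$ with $X\subseteq H_k(\tau)$. A sentence \emph{separates} $L_1$
from $L_2$ if it holds in all chains of $L_1$ and in no chain of $L_2$.

\begin{thm}[Depth bound]\label{thm:main}
There is an absolute constant $c$ with the following property. Let $h$ be a
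compositional map with $m$ values, and let $k\geq cm^4$.
\begin{enumerate}
\item $H_k(\tau)$ is pointlike for every $k$-type $\tau$.
\item For classes $L_1$ and $L_2$ recognized by $h$, the following are
equivalent:
\begin{enumerate}
\item some $\FO$ sentence separates $L_1$ from $L_2$;
\item there are no $u_1\in L_1$ and $u_2\in L_2$ with $u_1\equiv_k u_2$;
\item some $\FO$ sentence of depth at most $k$ separates $L_1$ from $L_2$.
\end{enumerate}
\end{enumerate}
\end{thm}

In the separability problem, $\varphi_1$ and $\varphi_2$ are sentences or have
one free first-order variable. Validity and satisfiability over $\cC$ refer to
the chains whose flow is in $\cC$.

\begin{thm}[Decidability]\label{thm:dec}
Let $\cC$ be a recognizable class of linear orders. The separability problem
over $\cC$ is decidable if and only if satisfiability of $\MSO$ over $\cC$ is
decidable. In that case a separating formula of $\FO$, and hence of $\TLs$, can
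be computed whenever one exists.
\end{thm}

Examples of recognizable classes are given in Sect.~\ref{sect:dec}.

\section{Smooth Chains}\label{sect:smooth}

In this section we show that, as long as we stay within one $\cJ$-class, the
first-order type of a sum can be found by inspecting immediate neighbors only.

Fix $A$ and a number $K$, and let $F$ be the finite semigroup of $K$-types of
$A$-chains. For an $F$-chain $v$, its \emph{product} $\pi(v)\in F$ is the
$K$-type of the sum obtained by replacing every point by an $A$-chain whose
$K$-type is the label of that point. By Lemma~\ref{lem:ef}(2) this is well
defined, and
\begin{equation}\label{eq:pi}
v\equiv_K v' \quad\text{implies}\quad \pi(v)=\pi(v').
\end{equation}
Replacing every point by an $F$-chain whose product is the label of that point
does not change the product. The product of a chain is below the product of each
of its intervals.

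Fix a regular $\cJ$-class $D$ of $F$. A \emph{$D$-point} is a point with label
in $D$. An $F$-chain is a \emph{$D$-chain} if
\begin{itemize}
\item it has a $D$-point,
\item every interval with at least two points has a $D$-point, and
\item any two adjacent points are both $D$-points.
\end{itemize}
An interval of a $D$-chain is a $D$-chain as soon as it has a $D$-point.

The \emph{configuration} of a point $x$ is the triple $(l,a,r)$, where $a$ is
the label of $x$,
\[
l:=\begin{cases}
\bot & \text{if $x$ is the first point},\\
b & \text{if $x$ has an immediate predecessor, labeled } b,\\
\circ & \text{otherwise},
\end{cases}
\]
and $r$ is defined symmetrically. It is \emph{inner} if $l\neq\bot$ and
$r\neq\bot$. The \emph{left end} of a chain is the label of its first point, or
$\circ$ if there is no first point. The \emph{right end} is defined
symmetrically.

\begin{defi}[Smooth chains]
A configuration is \emph{admissible} if it occurs in some $D$-chain whose
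product is in $D$. Such a chain is a \emph{witness} for the configuration. A
$D$-chain is \emph{smooth} if all its configurations are admissible.
\end{defi}

Smoothness is expressed by a sentence whose depth is an absolute constant,
whatever $A$, $K$ and $D$ are. Note that it imposes no condition at gaps.

\begin{prop}[Products of smooth chains]\label{prop:smooth}\leavevmode
\begin{enumerate}
\item Smooth chains with the same left end and the same right end have the same
product.
\item A $D$-chain with both ends in $D$ is smooth iff its product is in $D$.
\end{enumerate}
\end{prop}

The proof uses two lemmas.

\begin{lem}\label{lem:cut}
Let $u$ be smooth, and let $x\in u$ have configuration $(l,a,r)$ with
$l\neq\bot$. Then $u_{<x}$ is smooth, its left end is that of $u$, and its right
end is $l$. The mirror statement holds for $u_{>x}$.
\end{lem}
\begin{proof}
The claim about the ends is clear. If $u_{<x}$ has no last point, then it is
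infinite, so it is a $D$-chain, and its points have the same configurations as
in $u$.

Otherwise its last point is adjacent to $x$ and is therefore a $D$-point. Only
the configuration of this point changes, from some $(l',l,a)$ to $(l',l,\bot)$.
Take a witness for $(l',l,a)$ and delete everything after a point with this
configuration. What remains is a $D$-chain. Its product is below $l$ and above
the product of the witness, so it is in $D$. Hence $(l',l,\bot)$ is admissible.
\end{proof}

\begin{lem}\label{lem:rich}
For every $a\in D$ there is a $D$-chain $\sigma(a)$ with more than one point,
with product $a$ and with both ends equal to $a$, in which every admissible
inner configuration occurs.
\end{lem}
\begin{proof}
Let $\gamma_1,\dots,\gamma_n$ be the admissible inner configurations. We have
$n\geq1$, because Lemma~\ref{lem:green}(2) gives a five-point $D$-chain with
product in $D$.

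Let $\gamma_i$ occur at a point $x$ of a witness. A witness is smooth, so by
Lemma~\ref{lem:cut} it has $D$-points $y<x<z$. The interval $v_i:=[y,z]$ is a
$D$-chain, its product is in $D$, and $x$ has configuration $\gamma_i$ in it.
Choose $p_i,q_i\in D$ with $a\,p_i\,\pi(v_i)\,q_i\,a=a$. The concatenation
\[
\sigma(a):=a\,p_1v_1q_1\,a\,p_2v_2q_2\,a\,\cdots\,a\,p_nv_nq_n\,a
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
For $a\notin D$ let $\sigma(a)$ be the one-point chain $a$. For an $F$-chain
$u$, let $\sigma(u)$ be obtained by replacing every point labeled $a$ by a copy
of $\sigma(a)$. Each $\sigma(a)$ has product $a$, and begins and ends with $a$.
Therefore $\sigma$ preserves products and ends, and maps $D$-chains to
$D$-chains.

It also preserves smoothness. Indeed, consider a point of $\sigma(u)$ in the
copy which replaces $x\in u$. Its configuration depends only on its place in the
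copy and on the configuration of $x$ in $u$. If $v$ is a witness for the
configuration of $x$, then $\sigma(v)$ is a witness for the configuration of our
point.

If $u$ has a first point, labeled $a$, then the configuration of the first point
of $\sigma(u)$ depends only on $a$, provided that $u$ is a $D$-chain. For
$a\in D$ it is the first configuration of $\sigma(a)$, and for $a\notin D$ it is
$(\bot,a,\circ)$. The same holds for last points. Moreover, $\sigma(u)$ contains
all admissible inner configurations, because $u$ has a $D$-point. Thus:
\begin{itemize}
\item[$(*)$] If $u$ and $v$ are smooth and have the same ends, then the same
configurations occur in $\sigma(u)$ and in $\sigma(v)$.
\end{itemize}

We prove by induction on $k$ that $\sigma^k(u)\equiv_k\sigma^k(v)$ for all
smooth $u$ and $v$ with the same ends.

\emph{Basis.} All chains are $\equiv_0$-equivalent.

\emph{Inductive step} $k\mapsto k+1$. Put $u':=\sigma(u)$ and $v':=\sigma(v)$.
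These are smooth chains with the same ends. Let $z$ be a point of
$\sigma^{k+1}(u)=\sigma^k(u')$. It lies in the copy of $\sigma^k(b)$ which
replaces some point $x\in u'$ with label $b$. By $(*)$ there is $y\in v'$ with
the same configuration as $x$. We have
\[
\sigma^{k+1}(u)=\sigma^k(u'_{<x})\;\sigma^k(b)\;\sigma^k(u'_{>x}),
\qquad
\sigma^{k+1}(v)=\sigma^k(v'_{<y})\;\sigma^k(b)\;\sigma^k(v'_{>y}).
\]
By Lemma~\ref{lem:cut}, $u'_{<x}$ and $v'_{<y}$ are both empty, or they are
smooth with the same ends. So the two left factors are $\equiv_k$-equivalent by
the inductive assumption, and likewise the two right factors. Match $z$ with the
corresponding point of the middle factor of $\sigma^{k+1}(v)$. The parts before
the matched points are $\equiv_k$-equivalent, and so are the parts after them.
By symmetry and Lemma~\ref{lem:ef}(1), the induction is complete.

Now \eqref{eq:pi} gives $\pi(u)=\pi(\sigma^K(u))=\pi(\sigma^K(v))=\pi(v)$, which
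proves (1).

For (2), a $D$-chain with product in $D$ is smooth by definition. Conversely,
let $u$ be smooth with ends $a,b\in D$. By Lemma~\ref{lem:green}(2) there is
$p\in D$ with $apb\in D$. The three-point chain with labels $a,p,b$ is then
smooth and has the same ends as $u$. By (1), $\pi(u)=apb\in D$.
\end{proof}

\section{Proof of the Depth Bound}\label{sect:main}

Fix a compositional map $h$ onto $M$, where $|M|=m$. Let $S$ be the set of
pointlike subsets of $M$, so that $|S|<2^m$.

A non-empty set which is not pointlike is contained in no $H_k(\tau)$ once $k$
is large enough. Since $M$ has finitely many subsets, we can fix $K$ such that
$H_K(\tau)$ is pointlike for every $K$-type $\tau$. We make no claim about the
size of $K$. Let $F$ and $\pi$ be as in Sect.~\ref{sect:smooth}, and write $H$
for $H_K$.

We say that $\tau\in F$ \emph{covers} $X$ if $X\subseteq H(\tau)$. A non-empty
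set is in $S$ iff some element of $F$ covers it. If $\tau$ covers $X$ and
$\tau'$ covers $X'$, then $\tau\tau'$ covers $XX'$. Hence $S$ is a subsemigroup
of $\mathcal P(M)$, and
\[
R:=\{(X,\tau)\in S\times F\mid \tau \text{ covers } X\}
\]
is a subsemigroup of $S\times F$. For $\tau\in F$ put
$\langle\tau\rangle:=(H(\tau),\tau)\in R$.

If a point $x$ of an $R$-chain has label $(X_x,\tau_x)$, we call $X_x$ its
\emph{value} and $\tau_x$ its \emph{tag}. For an $R$-chain $w$, let $\pi(w)$ be
the product of its chain of tags, and let
\[
\sem{w}:=\Big\{h\Big(\sum_{x\in w}u_x\Big)\ \Big|\
u_x \text{ is an $A$-chain with } h(u_x)\in X_x,
\text{ for every } x\in w\Big\}.
\]
The set $\sem w$ does not depend on the tags. We have
$\sem{ww'}=\sem{w}\sem{w'}$, and for finite $w$ the set $\sem w$ is the product
of the values.

\begin{lem}\label{lem:cover}
$\pi(w)$ covers $\sem w$.
\end{lem}
\begin{proof}
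Let $h(u_x)\in X_x$ for all $x$. Since $\tau_x$ covers $X_x$, there is a chain
$v_x$ of $K$-type $\tau_x$ with $h(v_x)=h(u_x)$. The sum of the $v_x$ has
$K$-type $\pi(w)$, and it has the same image under $h$ as the sum of the $u_x$.
\end{proof}

\begin{defi}[Reductions]
A \emph{reduction of depth $d$} on a class of $R$-chains is given by $\FO$
formulas of depth at most $d$ which define, in every chain $w$ of the class,
\begin{itemize}
\item an equivalence relation whose classes, called \emph{blocks}, are
intervals, and
\item for every block $B$, a new label in $R$ whose value contains $\sem B$.
\end{itemize}
(For each element of $R$ there is a formula which defines the union of the
blocks with that label.) The \emph{result} is the $R$-chain of the blocks with
their new labels.
\end{defi}

If $w'$ is the result for $w$, then $\sem w\subseteq\sem{w'}$, since a sum over
$w$ can be grouped by blocks. The same holds for an interval of $w'$ and the
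corresponding interval of $w$. So, by substitution of formulas, a reduction of
depth $d$ followed by one of depth $d'$ is a reduction of depth $d+d'$.

\medskip\noindent\textbf{Convention.}
All constants hidden in the $O$-notation are absolute. To show that a reduction
has depth $O(d)$, we check that the equivalence is definable in depth $O(d)$ and
that the label of a block is a function of its $O(d)$-type as an $R$-chain. The
formulas for the labels are then obtained by relativizing to the block. Any
dependence on $K$, $F$ or $S$ is confined to finite case distinctions, which
cost no quantifiers.

\medskip

For $I\subseteq S$, an \emph{$I$-point} is a point with value in $I$. An
$R$-chain is \emph{$I$-dense} if every interval with at least two points has an
$I$-point. Every $R$-chain is $S$-dense, and the $\emptyset$-dense chains are
the one-point chains. We will pass from the first extreme to the second through
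a sequence of ideals.

Let $I$ be an ideal of $S$. A \emph{top class} of $I$ is a $\cJ$-class of $S$
which is maximal among those contained in $I$. Let $I^-$ be $I$ with all its top
classes removed, and let $I^n$ be the set of products of $n$ elements of $I$.
These sets are ideals. If $I=I^2$, then every element of a top class $J$ is a
product of two elements of $I$, and these belong to $J$ by maximality. In
particular, the top classes are then regular.

The next proposition is proved in Sect.~\ref{sect:step}.

\begin{prop}[Descent]\label{prop:step}
Let $I$ be a non-empty ideal of $S$.
\begin{enumerate}
\item There is a reduction of depth $O(m)$ on the $I$-dense chains whose results
are $I^2$-dense.
\item If $I=I^2$, there is a reduction of depth $O(m)$ on the $I$-dense chains
whose results are $I^-$-dense.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $I_0:=S$. As long as $I_j\neq\emptyset$, put
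\[
N_j:=I_j^{2^m},\qquad I_{j+1}:=N_j^-.
\]
The sequence $I_j\supseteq I_j^2\supseteq I_j^3\supseteq\cdots$ is constant from
the exponent $|S|$ on, so $N_j=N_j^2$. Hence $m$ applications of
Proposition~\ref{prop:step}(1), followed by one application of
Proposition~\ref{prop:step}(2), turn $I_j$-dense chains into $I_{j+1}$-dense
chains.

Every top class of $N_{j+1}$ is contained in $N_j^-$, so it is strictly below a
top class of $N_j$. All these classes are regular. By Lemma~\ref{lem:height},
$I_j$ is empty for some $j=O(m^2)$. Composing $O(m^3)$ reductions of depth
$O(m)$, we obtain a reduction of depth $d=O(m^4)$ which turns every $R$-chain
into a single point. The label of this point depends only on the $(d+1)$-type of
the chain. Choose the absolute constant $c$ so that $d+1\leq cm^4$.

(1) Given an $A$-chain $u$, replace every letter $a$ by the label whose value is
$\{h(a)\}$ and whose tag is the $K$-type of $a$. This gives an $R$-chain $w$
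with $h(u)\in\sem w$. Reduce $w$ to a single point, with value $X\in S$. Then
$h(u)\in X$, and $X$ depends only on the $k$-type $\tau$ of $u$. Therefore
$H_k(\tau)\subseteq X$, and $H_k(\tau)$ is pointlike.

(2) If (b) holds, the disjunction of the sentences defining the $k$-types
realized in $L_1$ witnesses (c). Clearly (c) implies (a). Suppose that (b) fails
for $u_1$ and $u_2$. By (1), $\{h(u_1),h(u_2)\}$ is pointlike. So for every $n$
there are $v_1\equiv_n v_2$ with $h(v_i)=h(u_i)$, and hence with $v_i\in L_i$.
Thus (a) fails.
\end{proof}

\section{Proof of Proposition \ref{prop:step}}\label{sect:step}

We first construct two auxiliary reductions. Together they give part (1) of the
proposition. For part (2) we combine them with a contraction of smooth
intervals. We will use the following remark: a reduction preserves $I$-density
if every block which contains an $I$-point receives a value in $I$.

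\subsection{Two auxiliary reductions}

Let $I$ be an ideal. An $R$-chain is \emph{$I$-normal} if it is $I$-dense and
any two adjacent points are both $I$-points.

\begin{lem}[Normalization]\label{lem:normal}
There is a reduction of depth $O(1)$ on the $I$-dense chains whose results are
$I$-normal. Each block is a single point, or consists of one $I$-point and at
most two other points, which are not $I$-points. Its label is the product in $R$
of the labels of its points.
\end{lem}
\begin{proof}
Let $x$ be a point which is not an $I$-point. By density, every point adjacent
to $x$ is an $I$-point. Attach $x$ to its immediate predecessor if there is one,
and otherwise to its immediate successor if there is one. Label the resulting
blocks by their products. The result is $I$-dense. A block whose value is not in
$I$ is a single point which was adjacent to no point. Since all blocks are
finite, it is adjacent to no block.
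\end{proof}

Next we assign labels to homogeneous chains. Let
$C=\{c_1,\dots,c_t\}\subseteq R$ be non-empty, with a fixed enumeration. By
Lemma~\ref{lem:ef}(4) and \eqref{eq:pi}, all homogeneous $R$-chains with label
set $C$ have the same product $\theta\in F$. Define
\[
s(C):=\big(\langle\theta\rangle\,c_1\,\langle\theta\rangle\,c_2\cdots
\langle\theta\rangle\,c_t\big)^2\,\langle\theta\rangle\ \in R.
\]
Let $B$ be homogeneous with label set $C$. Choose in $B$ an increasing sequence
of points labeled $c_1,\dots,c_t,c_1,\dots,c_t$. The $2t+1$ intervals which
remain are homogeneous with label set $C$. Hence the tag of $s(C)$ is $\pi(B)$
and, by Lemma~\ref{lem:cover}, its value contains $\sem B$.

\begin{lem}\label{lem:sweep}
Let $I'$ be an ideal. Consider the $R$-chains in which
\begin{enumerate}
\item[(a)] $X_xX_y\in I'$ for all adjacent points $x<y$, and
\item[(b)] the value of $s(C)$ is in $I'$ whenever $C$ is the label set of a
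homogeneous interval.
\end{enumerate}
On these chains there is a reduction of depth $O(m)$ whose results are
$I'$-dense.
\end{lem}
\begin{proof}
Call an interval \emph{free} if it has no $I'$-point. Fix a linear order $\prec$
on $S$. We make four passes. In each of them one-point blocks keep their labels,
and all other blocks receive values in $I'$. Consequently, a free interval of a
later chain is also a free interval, with the same labels, of every earlier
chain. In particular, (a) and (b) remain available inside free intervals.

\medskip\noindent\textbf{Pass 1.}
Points $x<y$ are in the same block iff $[x,y]$ is free and discrete and all its
points have the same value. This defines an equivalence relation in depth
$O(1)$. Let $B$ be a block with more than one point, and let $X$ be the value of
its points. Since $B$ is discrete, it has adjacent points, so $X^2\in I'$ by
(a).

Fix a type $\alpha$ which covers $X$. For an interval $E$ of $B$ we define
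$Y(E)\in S$ as follows. If $|E|<2^m$, put $Y(E):=X^{|E|}$. Otherwise consider
the discrete $F$-chains with at least $2^K$ points, all labeled $\alpha$, which
agree with $E$ on the existence of a first point and of a last point. By
Lemma~\ref{lem:ef}(3) and \eqref{eq:pi} they have a common product $\theta$. Put
$Y(E):=H(\theta)$.

In all cases $\sem E\subseteq Y(E)$. This is clear if $|E|<2^m$. If $E$ is
infinite, change all tags to $\alpha$ and apply Lemma~\ref{lem:cover}. If $E$
has finite size $n\geq2^m>|S|$, then $X^n=X^{n'}$ for some $n'\geq2^K$, and
$X^{n'}$ is covered by $\alpha^{n'}=\theta$.

Put also $Y(\emptyset):=1$. For adjacent points $x<y$ of $B$ we get
\[
\sem B\ \subseteq\ Y(B_{<x})\,X^2\,Y(B_{>y})\ \in\ I'.
\]
By Lemma~\ref{lem:ef}(5), the $O(m)$-type of $B$ determines which elements of
$I'$ arise in this way. Give $B$ the $\prec$-least of them as its value,
together with a fixed tag which covers it.

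\medskip\noindent\textbf{Passes 2 and 3.}
In Pass 2, points $x<y$ are in the same block iff $[x,y]$ is free and its values
strictly increase with respect to $\prec$. Every block is finite, and we label
it by the product of its labels. This product is determined by the set of labels
in the block. By (a), its value is in $I'$ if the block has more than one point.
Pass 3 does the same for strictly decreasing values. Both passes have depth
$O(1)$.

After these passes no free interval has two adjacent points. Indeed, their
values would be equal, increasing or decreasing, so the two points would have
been merged in one of the three passes.

\medskip\noindent\textbf{Pass 4.}
Points $x<y$ are in the same block iff they lie in a free homogeneous interval
of the form $(p,q)$, where $p$ and $q$ are points of the chain. If two such
intervals meet, then they share at least two points. So they have the same label
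set, and their union is again such an interval. Hence we have defined an
equivalence relation, and every block with more than one point is free and
homogeneous. If its label set is $C$, we label it $s(C)$. The value is in $I'$
by (b), and the pass has depth $O(1)$.

\medskip

Suppose that the final chain has a free interval $E$ with at least two points.
Then $E$ was a free interval before Pass 4, so it has no adjacent points. Choose
$p<q$ in $E$ such that the label set of $(p,q)$ is minimal under inclusion. Then
$(p,q)$ is homogeneous, and its points were merged in Pass 4. This contradiction
shows that the final chain is $I'$-dense.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}(1)}

By Lemma~\ref{lem:normal} we may assume that the chain is $I$-normal. We apply
Lemma~\ref{lem:sweep} with $I':=I^2$. Condition (a) holds because adjacent
points are $I$-points. A homogeneous interval with label set $C$ has an
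$I$-point, and the label of this point occurs twice in the product $s(C)$. So
(b) holds too. \qed

\subsection{Proof of Proposition \ref{prop:step}(2)}

So far the tags were arbitrary. We now choose them as low as possible.

\begin{lem}\label{lem:lift}
For every $\cJ$-class $J$ of $S$ there is a $\cJ$-class $D_J$ of $F$ such that
\begin{enumerate}
\item every element of $J$ is covered by an element of $D_J$, and
\item no type strictly below $D_J$ covers an element of $J$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau$ be $\leJ$-minimal among the types which cover some element of $J$,
and let $D_J$ be its class. Then (2) holds. Let $\tau$ cover $X_0\in J$. Every
$X\in J$ can be written as $YX_0Z$ with $Y,Z\in S^1$. Choose
$\alpha,\beta\in F^1$ which cover $Y$ and $Z$, where $1$ covers $1$. Then
$\alpha\tau\beta$ covers $X$ and is below $\tau$, so it is in $D_J$.
\end{proof}

Assume that $I=I^2$. From now on $J$ ranges over the top classes of $I$. Each
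$J$ contains elements $X$, $Y$ and $XY$. If $\alpha,\beta\in D_J$ cover $X$ and
$Y$, then $\alpha\beta$ covers $XY$, so $\alpha\beta\in D_J$. Thus $D_J$ is
regular, and Sect.~\ref{sect:smooth} applies to it.

We transform an $I$-dense chain in four steps.

\medskip\noindent\textbf{Step 1: choosing the tags.}
Apply Lemma~\ref{lem:normal}. Then, for every $J$, replace the tag of every
$J$-point by a fixed element of $D_J$ which covers its value. This is a
reduction of depth $O(1)$. Call the resulting $I$-normal chain $w$.

\medskip\noindent\textbf{Step 2: contracting smooth intervals.}
An interval of $w$ is \emph{$J$-pure} if it has a $J$-point and all its
$I$-points are $J$-points. Since $w$ is $I$-normal, the tags along a $J$-pure
interval form a $D_J$-chain. When we speak of smoothness, configurations or ends
of such an interval, we refer to this chain of tags and to the class $D_J$.

A \emph{$J$-segment} is a $J$-pure interval $[p,q]$ such that $p\leq q$ are
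$J$-points and $\pi([p,q])\in D_J$. By Proposition~\ref{prop:smooth}(2), the
last condition is equivalent to smoothness. Hence segments are definable in
depth $O(1)$. Every $J$-point is a $J$-segment by itself.

If two segments meet, then their union is a segment. Indeed, one of them
contains an endpoint of the other, so they belong to the same $J$. If neither
contains the other, we can write them as $[p,q]$ and $[p',q']$ with
$p<p'\leq q<q'$. The product of $[q,q']$ is above $\pi([p',q'])$ and below
$\tau_q$, so it is in $D_J$. Now Lemma~\ref{lem:green}(1), with $a=\tau_q$,
gives $\pi([p,q'])\in D_J$.

Put two distinct points in the same block iff they lie in a common segment. By
the previous paragraph this gives an equivalence relation, with blocks of two
kinds. A point which lies in no segment forms a block by itself, and it keeps
its label. Every other block $B$ is a directed union of $J$-segments for a
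single $J$. We call it a \emph{$J$-block}.

A $J$-block $B$ is $J$-pure and smooth. To see the latter, let $x\in B$. Choose
a segment which contains $x$, a smaller point of $B$ if there is one, and a
larger point of $B$ if there is one. The configuration of $x$ in $B$ equals its
configuration in this segment, so it is admissible. (The product of $B$ need not
be in $D_J$, since $B$ may lack endpoints.)

For a $J$-point $x$ of $B$ consider the element
\begin{equation}\label{eq:label}
\langle\pi(B_{<x})\rangle\cdot(X_x,\tau_x)\cdot\langle\pi(B_{>x})\rangle
\end{equation}
of $R$, where a factor is omitted if the corresponding part of $B$ is empty. Its
tag is $\pi(B)$. Its value is below $J$, and contains $\sem B$ by
Lemma~\ref{lem:cover}. By Lemma~\ref{lem:cut} and
Proposition~\ref{prop:smooth}(1), it is determined by the label of $x$, the
configuration of $x$ in $B$, and the ends of $B$. So the $O(1)$-type of $B$
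determines the set of all elements \eqref{eq:label}. We label $B$ by the least
of them in a fixed ordering of $R$.

This is a reduction of depth $O(1)$, and its result is $I$-dense.

\medskip\noindent\textbf{Step 3: normalizing again.}
Apply Lemma~\ref{lem:normal} once more, and call the $I$-normal result $w'$.
Each point $z$ of $w'$ corresponds to an interval $B_z$ of $w$, and:
\begin{enumerate}
\item[(i)] The tag of $z$ is $\pi(B_z)$. Hence every interval of $w'$ has the
same product as the corresponding interval of $w$.
\item[(ii)] If $z$ is not an $I$-point, then $B_z$ has no $I$-point.
\item[(iii)] If $z$ is a $J$-point, then $B_z$ is $J$-pure.
\end{enumerate}
Statements (i) and (ii) are immediate from the construction. For (iii), $B_z$
consists of one block $B$ of Step 2 with value in $I$, and of at most two points
of $w$ which are not $I$-points. The value of $B$ is above $J$, so it is in $J$
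by maximality. Therefore $B$ is not a point outside all segments. It is thus a
$J'$-block for some top class $J'$ above $J$, and so $J'=J$.

\medskip\noindent\textbf{Step 4: leaving the top classes.}
We show that $w'$ satisfies the assumptions of Lemma~\ref{lem:sweep} for
$I':=I^-$. Both follow from one claim.

\medskip\noindent\emph{Claim.}
Let $E$ be an interval of $w'$ with at least two $I$-points. Let $Z\in S$ be
covered by $\pi(E)$ and be below the value of every point of $E$. Then
$Z\in I^-$.

\medskip

Clearly $Z\in I$. Suppose that $Z$ belongs to a top class $J$. By maximality,
all $I$-points of $E$ are $J$-points. Take two of them, $z<z'$, and choose
$J$-points $p\in B_z$ and $q\in B_{z'}$ of $w$. By (ii) and (iii), the interval
$[p,q]$ is $J$-pure. It is not a segment, because $p$ and $q$ were not merged in
Step 2. Its product is below $\tau_p\in D_J$, and therefore strictly below
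$D_J$. By (i), $\pi(E)$ is also strictly below $D_J$. Since $\pi(E)$ covers
$Z\in J$, this contradicts Lemma~\ref{lem:lift}(2). The claim is proved.

For (a), apply the claim to two adjacent points and to the product of their
values. Both are $I$-points, since $w'$ is $I$-normal. For (b), apply it to a
homogeneous interval with label set $C$ and to the value of $s(C)$. Such an
interval has infinitely many $I$-points, its product is the tag of $s(C)$, and
each of its labels is a factor of $s(C)$.

Lemma~\ref{lem:sweep} now turns $w'$ into an $I^-$-dense chain. The four steps
together have depth $O(m)$. This completes the proof of
Proposition~\ref{prop:step}, and with it the proof of Theorem~\ref{thm:main}.
\qed

\section{Decidability}\label{sect:dec}

The depth bound reduces separability to finitely many satisfiability questions.

\begin{lem}\label{lem:alg}
Let $L_1$ and $L_2$ be classes of $A$-chains recognized by a compositional map
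with at most $m$ values. Given $A$, $m$ and an oracle for the questions ``does
$L_i$ contain a model of the $\FO$ sentence $\theta$?'', we can decide whether
an $\FO$ sentence separates $L_1$ from $L_2$, and compute one if so.
\end{lem}
\begin{proof}
Let $k:=\lceil cm^4\rceil$. Compute the Hintikka sentences of depth $k$ over
$A$. This is a finite list in which every $k$-type is defined by some member,
and every satisfiable member defines a $k$-type. By Theorem~\ref{thm:main}(2), a
separating sentence exists iff no member of the list has a model in $L_1$ and a
model in $L_2$. In that case the disjunction of the members with a model in
$L_1$ separates.
\end{proof}

By Shelah's composition theorem \cite{She75}, the map which sends a chain to its
$\MSO$ theory of quantifier depth $n$ is compositional. The number of its values
is bounded by a computable function of $n$ and $|A|$.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
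A formula is separable from itself iff it is unsatisfiable. This proves one
direction.

For the other direction, let $g$ recognize $\cC$. Suppose first that $\varphi_1$
and $\varphi_2$ are sentences, of depth at most $n$. Let $L_i$ be the class of
models of $\varphi_i$ with flow in $\cC$. Both classes are recognized by the map
which sends a chain to its $\MSO$ theory of depth $n$ together with the image of
its flow under $g$. We can compute a bound on the number of values of this map.
The questions in Lemma~\ref{lem:alg} ask whether $\varphi_i\wedge\theta$ is
satisfiable over $\cC$, so the lemma applies.

If there is a free variable $x$, add a new predicate $Z$, and replace each
formula $\varphi(x)$ by the sentence ``$Z$ holds at exactly one point, and this
point satisfies $\varphi$.'' This turns a separating formula into a separating
sentence. Conversely, a separating sentence becomes a separating formula when
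every atom $Z(y)$ is replaced by $y=x$. Theorem~\ref{thm:stavi} translates the
result into $\TLs$.
\end{proof}

The following classes of linear orders are recognizable, and so are their finite
intersections.
\begin{itemize}
\item Every class defined by an $\MSO$ sentence, for instance all orders, the
well-orders and the scattered orders.
\item The orders of cardinality less than $\kappa$, for an infinite regular
cardinal $\kappa$. Indeed, a sum is in this class iff the index order and all
the summands are.
\item The orders isomorphic to $\real$. Send an order which is isomorphic to an
interval of $\real$ to its isomorphism type (there are five), and send all other
orders to $0$. A sum with a summand of value $0$ has value $0$. In all other
cases the values of the summands determine the sum up to isomorphism.
\end{itemize}

Satisfiability of $\MSO$ is decidable over the countable linear orders
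\cite{Rab69} and over the ordinals below $\omega_2$ \cite{BZ83,She75}. Hence:

\begin{cor}\label{cor:classes}
Separability and definability are decidable over
\begin{enumerate}
\item the countable linear orders;
\item every $\MSO$-definable class of countable linear orders, in particular the
rationals and the countable scattered orders;
\item the ordinals below $\omega_2$.
\end{enumerate}
\end{cor}

Over the reals and over all linear orders, $\MSO$ is undecidable
\cite{She75,GS82}. So separability is undecidable there, although the depth
bound still holds. For the reals there are two natural decidable cases. In the
\emph{Borel semantics}, all predicates and all set quantifiers range over Borel
sets. Manthe \cite{Man24} proved that the monadic theory of $(\real,<)$ is
decidable under this semantics.

\begin{cor}\label{cor:borel}
Under the Borel semantics, separability and definability are decidable over
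$\real$.
\end{cor}
\begin{proof}
Call a chain \emph{Borel} if it is isomorphic to an interval of $\real$ with a
Borel labeling. Fix $n\geq1$. For a Borel chain $u$, let $h(u)$ consist of the
isomorphism type of its flow and of its $\MSO$ theory of depth $n$ under the
Borel semantics. For all other chains put $h(u):=0$. We check that $h$ is
compositional.

Let $h(u_i)=h(v_i)$ for all $i$. If one of these values is $0$, then neither sum
is Borel. Otherwise we may assume that $u_i$ and $v_i$ have the same flow, so
the two sums have a common flow. If this is not isomorphic to an interval of
$\real$, then both sums have value $0$.

In the remaining case only countably many summands have more than one point, and
$u_i=v_i$ for all the others. So one sum is Borel iff the other is. If both are,
play the Ehrenfeucht--Fra\"iss\'e game with $n$ rounds, in which the moves are
points and Borel sets. Duplicator follows her winning strategies in the
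countably many non-trivial summands, and copies the moves elsewhere. Her answers
to Borel sets are Borel, and she wins. So the sums have the same value.

Now argue as in the proof of Theorem~\ref{thm:dec}. The questions in
Lemma~\ref{lem:alg} are decidable by Manthe's theorem.
\end{proof}

In the second case the predicates are arbitrary subsets of $\real$. An
\emph{interpolant} for temporal formulas $\varphi$ and $\psi$ is a temporal
formula $\chi$, built from their common atoms and the truth constants, such that
$\varphi\to\chi$ and $\chi\to\psi$ are valid.

Over $\real$ a valid implication need not have an interpolant. A predicate $P$
is finite iff it is bounded and has no accumulation point. With an auxiliary
atom that alternates along $P$, one formula can therefore force $|P|$ to be
finite and even. With another auxiliary atom, a second formula can force it to
be finite and odd. The first implies the negation of the second, and by
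Lemma~\ref{lem:ef}(2) and (3) no formula in $P$ alone is an interpolant.

\begin{cor}\label{cor:interp}
It is decidable whether two formulas of $\TLk$ have an interpolant in $\TLk$
over $\real$. An interpolant can be computed whenever one exists.
\end{cor}
\begin{proof}
Translate $\varphi$ and $\neg\psi$ into $\FO$, and quantify existentially over
the atoms which they do not share. By Theorem~\ref{thm:stavi}, an interpolant
exists iff the two resulting $\MSO$ formulas are separable over $\real$. Proceed
as in the proof of Theorem~\ref{thm:dec}. All set quantifiers are existential
and can be moved to the front. So each question in Lemma~\ref{lem:alg} asks
whether an $\FO$ sentence with monadic predicates is satisfiable over $\real$.
This is decidable by a theorem of Burgess and Gurevich \cite{BG85}.
\end{proof}

\section{Related Works}\label{sect:related}

First-order definability was shown to be decidable over finite words by
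Sch\"utzenberger \cite{Sch65} and by McNaughton and Papert \cite{MP71}. The
result was extended to the countable ordinals by Bedon \cite{Bed01}, to the
countable scattered orders by B\`es and Carton \cite{BC11}, and to all countable
orders by Colcombet and Sreejith \cite{CS15}. Thus, for countable flows, the new
part of Corollary~\ref{cor:classes} is separability. The work \cite{CS15} rests
on the algebras of Carton, Colcombet and Puppis \cite{CCP18}, in which all
countable products are determined by finitely many operations. Our proof needs
no such presentation, and this is why it applies to uncountable chains.

Pointlike sets for finite words were computed by Henckell \cite{Hen88}, and
Almeida \cite{Alm99} related them to separability. Place and Zeitoun \cite{PZ16}
gave a direct logical proof and extended it to $\omega$-words. For languages of
finite words recognized by a semigroup of size $m$ they obtained separators of
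depth $|A|2^{m^2}$. A morphism on finite words becomes a compositional map when
all infinite chains are sent to a new element. So Theorem~\ref{thm:main} lowers
their bound to $O(m^4)$. The closest earlier result is that of Colcombet, van
Gool and Morvan \cite{CGM22} on the countable ordinals. The use of separability
to decide the existence of temporal interpolants is explained, for finite flows,
by Kurucz, Wolter and Zakharyaschev \cite{KWZ25}.

Several ingredients of our proof have earlier sources. Reductions are a variant
of the definable condensations and approximants of \cite{CGM22}. Descending
through the $\cJ$-classes goes back to Sch\"utzenberger's proof, and is carried
out for countable chains in \cite{CS15}. For countable chains,
Proposition~\ref{prop:smooth} is closely related to the identities which
\cite{CS15} establishes for first-order logic. Lemma~\ref{lem:lift} is a form of
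the classical lifting of a $\cJ$-class to a minimal one above it; see
\cite{RS09}. The contraction of homogeneous intervals comes from L\"auchli and
Leonard \cite{LL66} and Shelah \cite{She75}. Jecker's theorem is needed only to
make the bound polynomial. The trivial estimate $2^m$ in Lemma~\ref{lem:height}
would suffice for all the decidability results.

The proofs in \cite{Hen88,PZ16,CGM22} generate the pointlike sets by explicit
closure rules and show that the rules are complete. We start instead from the
unknown family of all pointlike sets and bound the depth at which it is reached.
This spares us a list of rules for limits, gaps and dense parts. It has a cost:
the algorithm of Lemma~\ref{lem:alg} is not elementary in $m$, whereas
\cite{PZ16} gives an exponential time algorithm for finite words. We leave open
the exact complexity of separability for countable chains when the input is a
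finite algebra, and the optimal exponent in Theorem~\ref{thm:main}.

\end{document}
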